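# Expansions of the real field by finitely generated groups: the conjectures of Caulfield and Hieronymi–Walsberg–Xu

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the open core of the real field expanded by a finite rank subgroup of $\mathbb C^\times$, and so prove Caulfield's conjecture. The proof is unconditional except for groups virtually dense in one of countably many logarithmic spirals, where it uses Schanuel's conjecture. Under Schanuel's conjecture we also prove the Hieronymi–Walsberg–Xu conjecture for all finitely generated matrix groups that are virtually solvable or have algebraic entries. Unconditionally, such a group defines $\mathbb Z$ unless it is virtually diagonalizable.

## 1. Introduction

Let $\bar{\mathbb R}=(\mathbb R,<,+,\cdot)$, identify $\mathbb C$ with $\mathbb R^2$, and let $\mathbb S$ be the unit circle. "Definable" allows parameters, and we identify interdefinable structures. The *open core* of an expansion of $\bar{\mathbb R}$ is the structure generated by its definable open sets.

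For a subfield $K\subseteq\mathbb R$, let $\bar{\mathbb R}^K$ be the expansion of $\bar{\mathbb R}$ by the power functions $x^k$, $k\in K$. For real $\alpha\ne0$, let $S_\alpha=\{e^{(1+i\alpha)t}:t\in\mathbb R\}$, a logarithmic spiral.

**Conjecture** (Hieronymi–Walsberg–Xu [HWX]). *Let $G\le \mathrm{GL}_n(\mathbb C)$ be finitely generated, and suppose $(\bar{\mathbb R},G)$ does not define $\mathbb Z$. Then its open core is a reduct of $\bar{\mathbb R}^{\mathbb R}$ or of some $(\bar{\mathbb R},S_\alpha)$.*

For $G\le\mathbb C^\times$, Caulfield conjectured that the open core is then $\bar{\mathbb R}$ or a reduct of some $(\bar{\mathbb R},S_\alpha)$; see [HWX, §1].

### Previous results

To my knowledge, the best previous results are the following.

- Finite rank subgroups of $\mathbb R_{>0}$ are treated in [D, DG, BEG], and those of $\mathbb S$ in [BZ, GH].
- Hieronymi [H1] classified the cyclic subgroups of $\mathbb C^\times$.
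- Caulfield [C1, C2] treated two families, modelled on groups generated by a positive real and one further complex number.
- Hieronymi, Walsberg and Xu [HWX] settled the case of discrete subgroups of $\mathrm{GL}_n(\mathbb C)$.
- Hieronymi [H3] treated $\{(t,t^r):t\in H\}$ for generic $r$ and dense finitely generated $H\le\mathbb R_{>0}$ algebraic over $\mathbb Q(r)$.

Zhang [Zh1, Zh2] recently obtained open core theorems for certain uncountable groups under number-theoretic hypotheses.

### New results

A complex number is *exponentially algebraic* if it is a coordinate of a nonsingular solution of $n$ polynomial equations over $\mathbb Z$ in $z_1,\dots,z_n,e^{z_1},\dots,e^{z_n}$. There are only countably many such numbers. All others are *exponentially transcendental*.

A bar over a subgroup denotes its topological closure, and a superscript $0$ denotes the identity component. We write $|\Gamma|=\{|\gamma|:\gamma\in\Gamma\}$.

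**Theorem A.** *Let $\Gamma\le\mathbb C^\times$ have finite rank.*

1. *If $\Gamma$ is discrete and has an element with argument outside $\pi\mathbb Q$, then $(\bar{\mathbb R},\Gamma)$ defines $\mathbb Z$.*
2. *Suppose $\overline\Gamma^{\,0}=S_\alpha$. If $\alpha$ is exponentially transcendental, or if Schanuel's conjecture holds, then the open core of $(\bar{\mathbb R},\Gamma)$ is $(\bar{\mathbb R},S_\alpha)$.*
3. *Suppose $\Gamma$ is not as in (1) and $\overline\Gamma^{\,0}$ is not a spiral. If $\Gamma\cap\mathbb R_{>0}$ or $|\Gamma|$ equals $\lambda^{\mathbb Z}$ with $\lambda>1$, then the open core is $(\bar{\mathbb R},\lambda^{\mathbb Z})$. Otherwise it is $\bar{\mathbb R}$.*

*Under the hypotheses of (2) or (3), $\mathbb Z$ is not definable.*

Part (1) is known and is included for completeness. Since $\lambda^{\mathbb Z}=S_{2\pi/\log\lambda}\cap\mathbb R_{>0}$, the open cores listed are those Caulfield predicted.

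**Theorem B.** *Let $G\le\mathrm{GL}_n(\mathbb C)$ be finitely generated, and either virtually solvable or conjugate into $\mathrm{GL}_n(\overline{\mathbb Q})$. Suppose $(\bar{\mathbb R},G)$ does not define $\mathbb Z$.*

1. *$G$ has a diagonalizable subgroup of finite index.*
2. *If Schanuel's conjecture holds, the open core of $(\bar{\mathbb R},G)$ is one of $\bar{\mathbb R}^K$, $(\bar{\mathbb R},\lambda^{\mathbb Z})$, $(\bar{\mathbb R},S_\alpha)$.*
3. *The conclusion of (2) holds unconditionally if $(\bar{\mathbb R},G)$ defines no irrational power function and no $S_\alpha$ with $\alpha$ exponentially algebraic.*

Two things remain open. I cannot remove Schanuel's conjecture where it is assumed. I also do not treat groups that are neither virtually solvable nor conjugate into $\mathrm{GL}_n(\overline{\mathbb Q})$.

### Method

The key idea is that of Günaydın and Hieronymi [GH]. The Mordell–Lang property turns dependence among group elements into linear dependence. Density then lets a back-and-forth argument satisfy the order conditions inside the group.

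In [GH] the group is dense in a connected one-dimensional semialgebraic group. Here we work at once with all groups positive-primitively definable from $\Gamma$, as in the model theory of modules. Their closures may be disconnected and need not be semialgebraic. Section 2 classifies the possible closures. Section 3 proves a Mordell–Lang theorem for the structures they generate. Section 4 carries out the back-and-forth.

### The transcendence input

For a field $K\subseteq\mathbb C$, consider the following statement. Here $\dim_k z$ is the dimension of the $k$-span of the entries of $z$.

> $\mathrm{SC}(K)$: for every finitely generated subfield $k\subseteq K$, the quantity $\operatorname{trdeg}\mathbb Q(e^z)+\dim_k z-\dim_{\mathbb Q}z$ is bounded below as $z$ ranges over finite tuples from $\mathbb C$.

$\mathrm{SC}(\mathbb Q)$ is trivial. Schanuel's conjecture implies every $\mathrm{SC}(K)$, because $\operatorname{trdeg}\mathbb Q(z)\le\dim_kz+\operatorname{trdeg}k$. By Bays, Kirby and Wilkie [BKW, Theorem 1.3], $\mathrm{SC}(\mathbb Q(i\alpha))$ holds for exponentially transcendental $\alpha$.

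## 2. Bases and special subgroups

An *ambient group* is a finite product $\mathbb T$ of copies of $\mathbb R_{>0}$ and $\mathbb S$. We regard $\mathbb C^\times$ as the ambient group $\mathbb R_{>0}\times\mathbb S$.

An ambient group with $N$ factors lies in the complex torus $\mathbb G_m^N$, and its Lie algebra is a real form of $\mathbb C^N$. The Zariski closure in $\mathbb G_m^N$ of a $d$-dimensional semialgebraic subset of $\mathbb T$ has complex dimension $d$.

Given $\lambda>1$, define *additive coordinates* by
$$E:\mathbb R^a\times\mathbb R^b\to\mathbb R_{>0}^a\times\mathbb S^b,\qquad E(s,\theta)=(\lambda^s,e^{2\pi i\theta}).$$
A closed subgroup $B$ is *$\lambda$-rational* if the subspace $W=E^{-1}(B)^0$ is defined over $\mathbb Q$ and $E^{-1}(B)\subseteq W+\mathbb Q^{a+b}$. It is *split* if $W$ is the product of a subspace of $\mathbb R^a$ and a subspace of $\mathbb R^b$.

A *base* is one of the following structures $M$, together with a field $K$ and a class of *special* subgroups of ambient groups.

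- **(P)** $M=\bar{\mathbb R}^K$ with $K\subseteq\mathbb R$. The special groups are $\exp(V)\times C$, where $V\subseteq\mathbb R^a$ is a subspace defined over $K$ and $C\le\mathbb S^b$ is closed.
- **(C)** $M=(\bar{\mathbb R},\lambda^{\mathbb Z})$ and $K=\mathbb Q$. The special groups are the split $\lambda$-rational groups.
- **(S)** $M=(\bar{\mathbb R},S_\alpha)$ with $\alpha>0$, $\lambda=e^{2\pi/\alpha}$ and $K=\mathbb Q(i\alpha)$. The special groups are all the $\lambda$-rational groups.

We call the special groups of (P) with $K=\mathbb Q$ *algebraic*. They are special in every base. They include the intersections of $\mathbb T$ with algebraic subgroups of $\mathbb G_m^N$.

**Lemma 2.1.** *Fix a base.*

1. *Special groups are $M$-definable. Their class is closed under products, intersections and coordinate projections.*
2. *If $B$ is special, then so is every closed group that is commensurable with $B$ or lies between $B^0$ and $B$.*
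3. *If $B$ is special, then $B/B^0$ is finitely generated, and the complex span of $\operatorname{Lie}B$ in $\mathbb C^N$ is defined over $K$.*

*Proof.* A closed subgroup of $\mathbb R^N$ is the sum of a subspace and a discrete group. So $B$ is $\lambda$-rational exactly when $E^{-1}(B)$ is the sum of a rational subspace and a finitely generated subgroup of $\mathbb Q^N$; all such sums are closed. The closure properties now follow by linear algebra over $\mathbb Q$, or over $K$ in case (P).

The assertion about Lie algebras is clear in (P) and (C). In (S) it follows from $dE(s,\theta)=\frac{2\pi}{\alpha}(s,i\alpha\theta)$.

Definability is clear in (P). In (C), $B$ has a finite index subgroup
$$B^0\cdot\mu\big((\lambda^{\mathbb Z})^m\big),\tag{2.1}$$
where $B^0$ is algebraic and $\mu:\mathbb R_{>0}^m\to\mathbb R_{>0}^a$ is a monomial map. So $B$ is definable. In (S), pull $B$ back along the definable surjection $\mathbb R_{>0}^{a+b}\to\mathbb T$, $(x,y)\mapsto(x,y^{i\alpha})$, and use case (C). ∎

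Write $M=(M_0,D)$ as follows.

- In (P), $M_0=M$ and $D=\{1\}$.
- In (C), $M_0=\bar{\mathbb R}$ and $D=\lambda^{\mathbb Z}$.
- In (S), $M_0=(\bar{\mathbb R},x^{i\alpha}|_{[1,\lambda]})$ and $D=\lambda^{\mathbb Z}$.

**Fact 2.2.**

1. *$M_0$ is o-minimal, and its definable sets are existentially definable with real parameters.* See [W, M1] for (P) and [Ga] for (S).
2. *Every $M$-definable set has the form $\bigcup_{s\in D^m}Z_s$ for an $M_0$-definable family $(Z_s)$. Moreover, $M$ does not define $\mathbb Z$.* This follows from the quantifier elimination of [D] and its extension in [M2] to o-minimal structures with field of exponents $\mathbb Q$.

In an existential definition, introduce new variables for each element of $D$ and for each pair $(y,y^k)$ or $(y,y^{i\alpha})$ that occurs. By Tarski's theorem, every $M$-definable $Z\subseteq\mathbb T$ then has the form
$$Z=\pi(S\cap B),\tag{2.2}$$
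where $\pi:\mathbb T\times\mathbb T'\to\mathbb T$ is the projection, $S$ is semialgebraic and $B$ is special.

We also use a theorem of Hieronymi [H2, Theorem E]. If $X\subseteq\mathbb R^n$ is discrete and $(\bar{\mathbb R},X)$ defines a set that is dense and codense in an interval, then $(\bar{\mathbb R},X)$ defines $\mathbb Z$. This gives:

**Fact 2.3.** *In an expansion of $\bar{\mathbb R}$ that does not define $\mathbb Z$, a definable discrete subgroup of an ambient group has discrete image in each factor.*

In particular, any two definable infinite cyclic groups $C_1,C_2\le\mathbb R_{>0}$ are then commensurable. To see this, apply the fact to $\{(x,xy):x\in C_1,\ y\in C_2\}$.

**Proposition 2.4.** *Let $\mathcal R$ be an expansion of $\bar{\mathbb R}$ that does not define $\mathbb Z$. There is a base $M$, which is a reduct of the open core of $\mathcal R$, such that every $\mathcal R$-definable closed subgroup of an ambient group is special.*

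*Proof.* Bases are generated by locally closed sets, so it suffices to find $M$ that is a reduct of $\mathcal R$. We start with two decompositions.

Let $B\le\mathbb R_{>0}^a$ be closed and definable. In logarithmic coordinates, after reordering, $B^0$ is a graph $\{(x,Ax)\}$. Then $B=B^0\oplus\Delta$, where $\Delta=B\cap\{x=0\}$ is discrete and definable.

Now let $B\le\mathbb R_{>0}^a\times\mathbb S^b$ be closed and definable. Its projection $B_1$ to $\mathbb R_{>0}^a$ is closed. Put $C=B\cap\mathbb S^b$. Each character $\chi$ of $\mathbb S^b$ that is trivial on $C$ gives a continuous definable character $f_\chi$ of $B_1$, by $f_\chi(x)=\chi(u)$ for $(x,u)\in B$. We have
$$B=\{(x,u):x\in B_1,\ \chi(u)=f_\chi(x)\text{ for all such }\chi\}.\tag{2.3}$$

*Case 1: no infinite cyclic subgroup of $\mathbb R_{>0}$ is definable.* Let $K$ be the field of exponents of the definable power functions. In the first decomposition, Fact 2.3 makes $\Delta$ trivial. So the group is connected and $A$ has entries in $K$.

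In the second decomposition, $B_1$ and each $\ker f_\chi$ are therefore connected. This forces $f_\chi=1$. Thus $B=B_1\times C$ is special for (P).

*Case 2: some $\lambda^{\mathbb Z}$ with $\lambda>1$ is definable.* Use additive coordinates. In the first decomposition, Fact 2.3 gives $\Delta\subseteq\frac1m\mathbb Z^a$ for some $m$. For each entry $A_{ij}\neq0$, the cyclic group
$$\{t:\exists y\ \ (te_j,y)\in B,\ y_i\in\tfrac1m\mathbb Z\}=\tfrac1{mA_{ij}}\mathbb Z$$
is definable, so $A_{ij}\in\mathbb Q$. Hence closed definable subgroups of $\mathbb R_{>0}^a$ are $\lambda$-rational.

In the second decomposition, let $v$ be a rational vector in $B_1$. The graph of $f_\chi$ on $\mathbb Zv$ is discrete and definable, so $f_\chi(v)$ is a root of unity. In particular, $f_\chi=e^{2\pi i\ell_\chi}$ on $B_1^0$ for a rational linear form $\ell_\chi$. By (2.3), $B$ is $\lambda$-rational.

If $\ell_\chi=0$ for every $B$ and $\chi$, then all these groups are split and we take (C). Otherwise choose a rational $v\in B_1^0$ with $\ell_\chi(v)=1$. Then $\lambda^t\mapsto f_\chi(\lambda^{tv})=e^{2\pi it}$ is definable, and we take (S). ∎

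## 3. A Mordell–Lang theorem for bases

We use two known theorems about a complex torus $\mathbb G$ and a closed subvariety $W\subseteq\mathbb G$.

**Fact 3.1** (Laurent [L]). *If $\Lambda\le\mathbb G$ has finite rank, then $W\cap\Lambda$ lies in finitely many cosets of algebraic subgroups, each coset contained in $W$.*

For irreducible closed $Y\subseteq\mathbb G$, let $H_Y$ be the smallest subtorus with a coset containing $Y$. Put $\operatorname{def}Y=\dim H_Y-\dim Y$.

**Fact 3.2** (weak CIT; [Poi, Corollary 3.7], see also [Z1] and [K, Theorem 4.6]). *There is a finite set $\mathcal F$ of subtori, depending on $W$, with the following property. Every irreducible closed $Y\subseteq W$ lies in an irreducible closed $Y'\subseteq W$ with $\operatorname{def}Y'\le\operatorname{def}Y$ and $H_{Y'}\in\mathcal F$.*

The idea of combining these two facts with a Schanuel inequality is due to Zilber [Z2].

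**Proposition 3.3.** *Assume $\mathrm{SC}(K)$. Let $L\subseteq\mathbb C^N$ be a subspace defined over $K$, let $W\subseteq\mathbb G_m^N$ be a closed subvariety with $\dim W+\dim L<N$, and let $\Lambda\le\mathbb G_m^N$ have finite rank. Then $W\cap(\Lambda\cdot\exp L)$ lies in finitely many cosets of proper algebraic subgroups.*

*Proof.* We use induction on $N$, and then on $\dim W$. We may assume $W$ is irreducible and nonempty, and we may discard a proper closed subset of $W$.

For a subtorus $H$ with Lie algebra $\mathfrak h$, let $e_H$ be the generic fibre dimension of $W\to\mathbb G_m^N/H$. If $H\neq1$ and $e_H+\dim(L\cap\mathfrak h)\ge\dim H$, then the images of $W$ and $L$ satisfy the hypothesis in the quotient, and induction finishes the proof. So assume
$$e_H+\dim(L\cap\mathfrak h)<\dim H\quad\text{for all subtori }H\ne1.\tag{3.1}$$
In particular, $L$ contains no nonzero rational subspace.

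Let $L$ be defined over a finitely generated field $k\subseteq K$. Consider the finite-dimensional $\mathbb Q$-spaces $V\subseteq\mathbb C$ such that $\Lambda\subseteq\exp(V^N)$ and $W$ is defined over $F=\mathbb Q(\exp V)^{\rm alg}$. By $\mathrm{SC}(K)$ we can choose one that minimizes $\operatorname{trdeg}F+\dim_k kV-\dim_{\mathbb Q}V$. Then every tuple $z$ satisfies
$$\operatorname{trdeg}(e^z/F)\ \ge\ \dim_{\mathbb Q}(z/V)-\dim_k(z/kV).\tag{3.2}$$

Take $\mathcal F$ from Fact 3.2. Let $W^\circ\subseteq W$ be a dense open set such that $\dim_p(W\cap pH)=e_H$ for all $p\in W^\circ$ and $H\in\mathcal F$. Let $p=e^z\in W^\circ$ with $z\in V^N+L$. We show that $z\in V^N$. Fact 3.1, applied to $\exp(V^N)$, then completes the proof.

Let $\mathfrak t$ be the common kernel of the rational linear forms $m$ with $m(z)\in V$. Let $Y\subseteq W$ be the locus of $p$ over $F$. Then $\mathfrak h_Y\subseteq\mathfrak t$.

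A $k$-linear form vanishing on $L\cap\mathfrak t$ is the sum of one vanishing on $L$ and one vanishing on $\mathfrak t$. It therefore maps $z$ into $kV$. So for every homomorphism $q$ from $\mathbb G_m^N$ to a torus, (3.2) applied to $dq(z)$ gives
$$\dim q(Y)\ \ge\ \dim dq(\mathfrak t)-\dim dq(L\cap\mathfrak t).$$
Taking $q$ to be the quotient by $H_Y$ yields
$$\mathfrak t=(L\cap\mathfrak t)+\mathfrak h_Y.\tag{3.3}$$
Taking $q$ to be the identity and using (3.3) yields $\operatorname{def}Y\le\dim(L\cap\mathfrak h_Y)$.

Choose $Y'\supseteq Y$ by Fact 3.2 and put $H=H_{Y'}$. Since $p\in Y'\subseteq W\cap pH$,
$$\dim H-e_H\le\operatorname{def}Y'\le\operatorname{def}Y\le\dim(L\cap\mathfrak h).$$
By (3.1), $H=1$, and hence $\mathfrak h_Y=0$. By (3.3), $\mathfrak t\subseteq L$, so $\mathfrak t=0$. Thus $z\in V^N$. ∎

**Theorem 3.4.** *Let $M$ be a base satisfying $\mathrm{SC}(K)$. Let $Z\subseteq\mathbb T$ be $M$-definable with empty interior, and let $\Lambda\le\mathbb T$ have finite rank. Then $Z\cap\Lambda$ lies in finitely many cosets of special subgroups of dimension less than $\dim\mathbb T$.*

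*Proof.* Write $Z=\pi(S\cap B)$ as in (2.2). We use induction on $d=\dim S$, for all $B$ and $\Lambda$ at once.

We may assume that $S$ is a connected Nash manifold meeting $B$. After translating by a point of $S\cap B$ and enlarging $\Lambda$, we may assume $1\in S$. The Zariski closure $W$ of $S$ is irreducible. Let $\mathbb G$ be the subtorus it generates, and put $U=\mathbb G\cap(\mathbb T\times\mathbb T')$. Then $U$ is algebraic and contains $S$. It is therefore Zariski dense in $\mathbb G$, so $\dim U=\dim\mathbb G$.

Replace $B$ by $B\cap U$. If $\dim\pi(B)<\dim\mathbb T$ we are done, so assume $\pi|_B$ is a submersion. Put $B_0=B\cap\ker\pi$ and $\mathfrak l=\operatorname{Lie}B_0$.

Identify tangent spaces with subspaces of the Lie algebra by translation. Partition $S$ into Nash cells on which $e=\dim(T_pS\cap\mathfrak l)$ is constant. Cells of dimension less than $d$ are handled by induction, and cells missing $B$ can be ignored. So we may replace $S$ by a $d$-dimensional cell meeting $B$. This does not change $W$. Fix a Nash diffeomorphism $\psi:S\to\mathbb R^d$.

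*Case $e>0$.* For $a\in\mathbb R^d$ put $f_a=\|\psi-a\|^2$. Let $S_a$ be the set of $p\in S$ at which $df_a$ vanishes on $T_pS\cap\mathfrak l$. For fixed $p$, the set of $a$ with $p\in S_a$ is an affine subspace of codimension $e$. Hence $\dim S_a<d$ for some $a$.

The map $S\to U/B_0$ has constant rank. Its nonempty fibres are closed submanifolds of $S$ with tangent spaces $T_pS\cap\mathfrak l$. The proper function $f_a$ has a minimum on each fibre, so each fibre meets $S_a$. Thus $\pi(S\cap B)=\pi(S_a\cap B)$, and induction applies.

*Case $e=0$.* Here $d+\dim\mathfrak l\le\dim U$. If equality held, $SB_0$ would be open in $U$. Then $(S\cap B)B_0$ would be open in $B$, and $\pi(S\cap B)$ would be a nonempty open set. So $\dim W+\dim\mathfrak l<\dim\mathbb G$.

The group $B\cap\pi^{-1}(\Lambda)$ has finite rank modulo its divisible subgroup $B_0^0=\exp\mathfrak l$. It therefore equals $\Lambda'\cdot\exp\mathfrak l$ for some $\Lambda'$ of finite rank. By Lemma 2.1(3), Proposition 3.3 applies in $\mathbb G$. It places $S\cap B\cap\pi^{-1}(\Lambda)$ in finitely many proper cosets in $\mathbb G$. None of these contains $W$, so each meets $S$ in dimension less than $d$. Induction applies again. ∎

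## 4. The open core theorem

**Theorem 4.1.** *Let $M$ be a base satisfying $\mathrm{SC}(K)$, and let $\Gamma$ be a finite rank subgroup of an ambient group $\mathbb T_0$. Suppose that*
$$\overline{\Gamma^n\cap B}\ \text{ is special, for all $n$ and all special }B\le\mathbb T_0^n.\tag{$*$}$$
*Then every open set definable in $(M,\Gamma)$ is definable in $M$. In particular, $(M,\Gamma)$ does not define $\mathbb Z$.*

The proof occupies this section.

### Auxiliary groups

Let $\mathcal P$ be the family of groups
$$B[\Gamma^n]=\{y\in\mathbb T:\exists x\in\Gamma^n\ (x,y)\in B\},\qquad B\le\mathbb T_0^n\times\mathbb T\text{ special}.$$
It contains $\Gamma$ and all special groups. It is closed under products, intersections and coordinate projections. Call its countable members *small*.

Every small group has finite rank. Indeed, if $B[\Gamma^n]$ is countable, its closed subgroup $\{y:(1,y)\in B\}$ is discrete, hence finitely generated. The quotient is a subquotient of $\Gamma^n$.

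Every member of $\mathcal P$ has special closure. To see this, let $B'$ be the projection of $B$ to $\mathbb T_0^n$. The map $B\to B'$ is open. So the closure of the preimage of $\Gamma^n\cap B'$ is the preimage of $\overline{\Gamma^n\cap B'}$, which is special by $(*)$. Its projection to $\mathbb T$ is special and contains $B[\Gamma^n]$ as a dense subgroup.

We need a local form of B. H. Neumann's covering lemma.

**Lemma 4.2.** *Let $\Delta$ be a dense subgroup of a connected abelian Lie group. No nonempty open $O\subseteq\Delta$ is covered by finitely many cosets of infinite index subgroups of $\Delta$.*

*Proof.* Suppose first that only one subgroup $\Delta_1$ occurs. One of its cosets is somewhere dense, so $\Delta_1$ is dense by connectedness. Every coset of $\Delta_1$ then meets $O$, so its index is finite, a contradiction.

In general, let $F\Delta_1$, with $F$ finite, be the union of the cosets of $\Delta_1$ that occur. By the first case there is $t\in\Delta\setminus FF^{-1}\Delta_1$ so close to $1$ that $O\cap tO\ne\emptyset$. No $x$ has both $x$ and $t^{-1}x$ in $F\Delta_1$. So $O\cap tO$ is covered by finitely many cosets of the other subgroups. Use induction on the number of subgroups. ∎

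### Independence and purity

Name all real numbers by constants, and put $\mathfrak c=2^{\aleph_0}$. Work in a $\mathfrak c^+$-saturated elementary extension of $(M,\Gamma)$, and write $X^*$ for the extension of a definable set $X$.

Let $P$ be the union of the $\Lambda^*$ for small $\Lambda\le\mathbb R_{>0}$ and small $\Lambda\le\mathbb S$. It contains $D^*$. Each finite tuple from $P$ lies in $\Lambda^*$ for some small $\Lambda$.

Independence refers to the pregeometry $\operatorname{cl}(A)=\operatorname{dcl}_{M_0}(A\cup D^*)$. For this purpose a point of $\mathbb S^*$ counts as one element, namely its real part.

**Lemma 4.3.**

1. *If a tuple $c$ is independent over $A$ and lies in a set $Z$ that is $M$-definable over $A$, then $c$ is an interior point of $Z$.*
2. *Let $|X|\le\mathfrak c$. A family of at most $\mathfrak c$ definable subsets of $\mathbb R^*$ whose finite intersections have interior has a common point outside $\operatorname{cl}(P\cup X)$. In particular, the tuples independent over $P$ are dense.*

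*Proof.* (1) By Fact 2.2(2), $c$ lies in a subset of $Z$ that is $M_0$-definable over $A\cup D^*$. Apply o-minimality.

(2) The set $\operatorname{cl}(P\cup X)$ is a union of at most $\mathfrak c$ sets $f(x,\Lambda^*)$, with $f$ definable in $M_0$, $x$ from $X$ and $\Lambda$ small. In the standard model, a finite union of such sets is countable for every value of $x$. By transfer, it has empty interior in the extension. Now use saturation. ∎

Call $H\subseteq P$ *pure* if it contains the standard elements of $P$ and satisfies the following condition.

> If $Q\in\mathcal P$, $g$ is a tuple from $H$, $c$ is a tuple from $P$ and $(g,c)\in Q^*$, then $(g,h)\in Q^*$ for some tuple $h$ from $H$.

In that situation $c\in hQ_0^*$, where $Q_0=\{y:(1,y)\in Q\}$.

The standard elements of $P$ form a pure set. Every subset of $P$ of size at most $\mathfrak c$ lies in a pure set of size at most $\mathfrak c$. Pure sets are closed under the group operations.

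For pure $H$, an *$H$-coset* is a set $h\Lambda^*$ with $h$ from $H$ and $\Lambda$ small. By purity, a nonempty intersection of two $H$-cosets is an $H$-coset.

The next lemma is where the Mordell–Lang theorem enters.

**Lemma 4.4.** *Let $H$ be pure and let $c$ be a tuple from $P$. Among the $H$-cosets containing $c$, choose $h\Lambda^*$ so that $L=\overline\Lambda$ has least dimension $d$. Let $\pi$ be a projection to $d$ coordinates that is a local diffeomorphism on $L$. Then $\pi(c)$ is independent over $H$.*

*Proof.* Otherwise there is an independent tuple $g$ from $H$ such that $(g,\pi c)$ is dependent. Then $(g,\pi c)\in Z^*$ for an $M$-definable set $Z$ whose fibres along one coordinate are countable. In particular, $Z$ has empty interior.

Apply Theorem 3.4 to $Z$ and a small group whose extension contains $(g,\pi c)$. We get $(g,\pi c)\in\gamma B^*$, where $B$ is special of positive codimension and $\gamma$ is a standard tuple from $P$.

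Since $g$ is independent, Lemma 4.3(1) shows that the projection of $B$ to the $g$-coordinates has full dimension. Hence $B_0=\{y:(1,y)\in B\}$ has dimension less than $d$. By purity, $c$ lies in an $H$-coset of $\Lambda\cap\pi^{-1}(B_0)$. The closure of this group lies in $L\cap\pi^{-1}(B_0)$, which has dimension less than $d$. This contradicts minimality. ∎

### The back-and-forth system

Call a bijection $\sigma:H\cup X\to H'\cup X'$ *good* if:

- $H$ and $H'=\sigma(H)$ are pure;
- $X$ and $X'=\sigma(X)$ are subsets of $\mathbb R^*$ independent over $P$;
- all four sets have size at most $\mathfrak c$;
- $\sigma$ is $M$-elementary;
- $h\in Q^*\iff\sigma h\in Q^*$, for all $Q\in\mathcal P$ and all tuples $h$ from $H$.

Inverses of good maps are good. Fix a good $\sigma$.

**Lemma 4.5.** *Let $Z$ be $M$-definable over $H\cup X$, and let $h\Lambda^*,h_1\Lambda_1^*,\dots,h_r\Lambda_r^*$ be $H$-cosets. If*
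$$(Z\cap h\Lambda^*)\setminus\bigcup_j h_j\Lambda_j^*$$
*is nonempty, then so is the set obtained by applying $\sigma$ to its parameters.*

*Proof.* Let $c$ lie in the set. We use induction on $r$.

Shrink $h\Lambda^*$ around $c$ so that $L=\overline\Lambda$ has least possible dimension. Translate so that $h=1$.

If $h_j\notin(\Lambda\Lambda_j)^*$, the $j$th condition is vacuous on both sides, and induction applies. Otherwise, by purity, we may take $h_j\in\Lambda^*$ and replace $\Lambda_j$ by $\Lambda_j\cap\Lambda$.

Suppose that some $\Lambda_j\cap L^0$ has finite index in $\Lambda\cap L^0$. The group $L_j=\Lambda_jL^0$ is special, and $\Lambda_j$ has finite index in $\Lambda\cap L_j$. There are two possibilities.

- If $c\notin h_jL_j^*$, replace $Z$ by $Z\setminus h_jL_j^*$.
- If $c\in h_jL_j^*$, then $c\in h_j\gamma\Lambda_j^*$ for a standard $\gamma\in\Lambda\setminus\Lambda_j$. Replace $\Lambda^*$ by this $H$-coset.

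In either case the $j$th condition becomes redundant on both sides, and induction applies.

So assume that every $\Lambda_j\cap L^0$ has infinite index in $\Lambda\cap L^0$. This includes the case $r=0$. We claim that $Z\cap L^*$ has interior in $L^*$.

Take $\pi$ as in Lemma 4.4. Since $X$ is independent over $P$, the tuple $\pi c$ is independent over $H\cup X$. Let $Y$ be $Z\cap L^*$ with its relative interior removed.

In the standard model, $M$-definable sets are countable unions of compact sets, by Fact 2.2. So an $M$-definable subset of $L$ with empty relative interior is meagre in $L$, and its image under $\pi$ has empty interior. By transfer, $\pi(Y)$ has empty interior. Lemma 4.3(1) now gives $c\notin Y$, which proves the claim.

As $\sigma$ is $M$-elementary, $\sigma(Z)\cap L^*$ also has interior in $L^*$. Apply Lemma 4.2 to $\Lambda\cap L^0$ and its translates. It shows that every ball meeting $L$ contains a point of $\Lambda$ outside $\bigcup_j a_j\Lambda_j$, for any $a_1,\dots,a_r$. Transferring this first-order statement gives the required point. ∎

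**Lemma 4.6.** *Good maps are elementary for $(M,\Gamma)$.*

*Proof.* We first extend $\sigma$ in two ways.

*Extension to a pure $H_1\supseteq H$ of size at most $\mathfrak c$.* Consider the $M$-type of $H_1$ over $H\cup X$. Add to it all true conditions $(g,c)\in Q^*$ or $(g,c)\notin Q^*$, with $g$ from $H$, $c$ from $H_1$ and $Q\in\mathcal P$. We must realize the image of this partial type under $\sigma$.

In a finite part of it, we may require the variable tuple to lie in the extension of a fixed small group. Within that group, the fibre of $Q^*$ over $g$ is either empty or an $H$-coset $h\Lambda^*$. The fibre over $\sigma g$ is then, respectively, empty or $\sigma(h)\Lambda^*$. So Lemma 4.5 gives finite satisfiability, and saturation gives the extension.

The image of $H_1$ is pure. Indeed, for small $\Lambda$, the condition $\exists y\in\Lambda\ (x,y)\in Q$ defines a member of $\mathcal P$ and is therefore preserved. A witness in $H_1$ is then mapped to a witness in the image.

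*Extension to an element $x\notin\operatorname{cl}(P\cup X)$.* By Lemma 4.3(1), every formula in the $M$-type of $x$ over $H\cup X$ defines a set with interior. By Lemma 4.3(2), the image of this type is realized outside $\operatorname{cl}(P\cup X')$.

Now extend each good map to $\operatorname{dcl}_{M_0}(H\cup X)$. By the two extension steps, these maps form a back-and-forth system.

They also preserve $\Gamma$. If $y\in\Gamma^*$ has coordinates in the domain, enlarge $H$ to contain them. This does not change the image of $y$, and it shows that the image lies in $\Gamma^*$. The converse is symmetric. So the system consists of partial isomorphisms for $(M,\Gamma)$, and its members are elementary. ∎

### Proof of Theorem 4.1

The last step follows Boxall and Hieronymi [BH]. Let $U\subseteq\mathbb R^n$ be open and definable in $(M,\Gamma)$. Let $W\subseteq\mathbb R^{2n}$ be the set of $(a,b)$ such that the box $I(a,b)=\prod_i(a_i,b_i)$ is nonempty and contained in $U$.

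Let $\mathcal G$ be the set of $2n$-tuples independent over $P$. It is dense, and it is defined by a partial type. Apply Lemma 4.6 with $H$ the set of standard elements of $P$. It shows that the $M$-type of an element of $\mathcal G$ determines its full type. By compactness there is an $M$-definable $W_1$ with $W_1^*\cap\mathcal G=W^*\cap\mathcal G$. We claim that
$$U=\bigcup_{(a,b)\in\operatorname{int}W_1}I(a,b).$$

It suffices to check this in the extension. A point of $U^*$ lies in some $I(a,b)\subseteq U^*$ with $(a,b)\in\mathcal G$. By Lemma 4.3(1), $(a,b)$ is interior to $W_1^*$.

Conversely, let $x\in I(a,b)$ with $(a,b)$ interior to $W_1^*$. Move $(a,b)$ slightly into $\mathcal G\cap W_1^*$, keeping $x$ in the box. The new pair lies in $W^*$, so $x\in U^*$.

Thus $U$ is $M$-definable. The last assertion follows because $\mathbb R\setminus\mathbb Z$ is open and $M$ does not define $\mathbb Z$. ∎

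## 5. Proof of Theorem A

Part (1) follows from Fact 2.3. In (2) and (3), the stated structure is a base, and it is a reduct of the open core. For (2), note that $S_\alpha$ has finite index $m$ in $\overline\Gamma$, because $\mathbb C^\times/S_\alpha$ is compact. So $S_\alpha$ is the set of $m$th powers in $\overline\Gamma$.

In each case $\mathrm{SC}(K)$ holds. By Theorem 4.1 it remains to check $(*)$. By Lemma 2.1(2), we may pass to commensurable groups when doing so.

**Part (2).** After complex conjugation if necessary, $\alpha>0$. We may assume that $\Gamma$ is a dense subgroup of $S_\alpha$. Parametrize $S_\alpha$ by $s\mapsto E(s,s)$. Then $\Gamma$ becomes a dense subgroup $\Delta\le\mathbb R$.

For special $B$, the identity component of the special group $B_1=B\cap S_\alpha^n$ becomes a rational subspace $V\subseteq\mathbb R^n$. Since $V$ has a basis of integer vectors, $\Delta^n\cap V$ is dense in $V$. So $\overline{\Gamma^n\cap B}$ lies between $B_1^0$ and $B_1$, and is special.

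**Part (3).** Put $A=\Gamma\cap\mathbb R_{>0}$. We first check that $\overline\Gamma$ and $\overline A$ are special for the stated base. There are three cases.

- If $\overline\Gamma^{\,0}=1$, then $\Gamma$ is finitely generated with arguments in $\pi\mathbb Q$. So $A$ is trivial or infinite cyclic, and has finite index in $\Gamma$.
- If $\overline\Gamma^{\,0}=\mathbb S$, then $|\Gamma|$ is trivial or infinite cyclic, $\overline\Gamma=|\Gamma|\times\mathbb S$, and $A\le|\Gamma|$.
- If $\overline\Gamma^{\,0}$ is $\mathbb R_{>0}$ or $\mathbb C^\times$, then $\overline\Gamma$ is algebraic, and $A$ is trivial, infinite cyclic or dense.

In every case the two closures are special. The closure of $\Gamma\cap\mathbb S$ is always algebraic.

Let $B\le(\mathbb C^\times)^n$ be connected and algebraic. It is given by two subspaces $V,V'\subseteq\mathbb Q^n$, one for the moduli and one for the arguments. Choose a basis of $\mathbb Q^n$, consisting of integer vectors, that contains bases of both $V$ and $V'$.

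Let $\phi$ be the isogeny of $(\mathbb C^\times)^n$ whose matrix has these vectors as columns. Then $\phi^{-1}(B)^0=\prod_i B_i$, where each $B_i$ is $1$, $\mathbb R_{>0}$, $\mathbb S$ or $\mathbb C^\times$.

In a finite rank subgroup of $\mathbb C^\times$, the $m$th powers have finite index for every $m\geq1$. So $\phi(\Gamma^n)$ has finite index in $\Gamma^n$. Hence $\Gamma^n\cap B$ is commensurable with $\phi\big(\prod_i(\Gamma\cap B_i)\big)$. The closure of that group is the special group $\phi\big(\prod_i\overline{\Gamma\cap B_i}\big)$. This proves $(*)$ for all algebraic $B$, which suffices when the base is $\bar{\mathbb R}$.

When the base is $(\bar{\mathbb R},\lambda^{\mathbb Z})$, we may take $B$ of the form (2.1). Put
$$B'=\{(z,w)\in(\mathbb C^\times)^{n+m}:z\in B^0\mu(|w|)\}.$$
If $\lambda^{\mathbb Z}=A$ rather than $|\Gamma|$, add the condition $w\in\mathbb R_{>0}^m$. Then $B'$ is algebraic, and $\Gamma^n\cap B$ is the projection of $\Gamma^{n+m}\cap B'$. Its closure is the projection of the special group $\overline{\Gamma^{n+m}\cap B'}$, and so is special. ∎

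**Corollary 5.1.** *Caulfield's conjecture holds for every finitely generated $\Gamma\le\overline{\mathbb Q}^\times$ of rank different from $2$. In rank $2$ it follows from the four exponentials conjecture.*

*Proof.* By Theorem A, only the case $\overline\Gamma^{\,0}=S_\alpha$ needs to be excluded. In that case the rank $r$ is at least $2$. There are then $\mathbb Q$-independent reals $t_1,\dots,t_r$ such that all $e^{t_j}$ and $e^{i\alpha t_j}$ are algebraic. The six exponentials theorem [La] excludes $r\ge3$, and the four exponentials conjecture excludes $r=2$. ∎

## 6. Proof of Theorem B

We use that $\mathbb Z$ is definable in every finitely generated field of characteristic $0$. Indeed, the algebraic numbers in such a field form a definable number field by Poonen [Poo], and $\mathbb Z$ is definable in every number field by J. Robinson [R].

**Lemma 6.1.** *If a finitely generated $G\le\mathrm{GL}_n(\mathbb C)$ has a non-diagonalizable element $g$, then $(\bar{\mathbb R},G)$ defines $\mathbb Z$.*

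*Proof.* Let $F$ be a finitely generated field containing the entries of $G$ and the eigenvalues of $g$. Choose linearly independent $v_1,v_2\in F^n$ and $\rho\in F$ with $gv_1=\rho v_1$ and $gv_2=\rho v_2+v_1$.

Consider the $h\in G$ for which there are scalars $a,b$ with $hv_1=av_1$ and $hv_2=av_2+bv_1$. They form a definable subgroup. The map $h\mapsto b/a$ is a homomorphism from it onto a nonzero definable additive subgroup $A\subseteq F$.

The set $\{x\in\mathbb C:xA\subseteq A\}$ is a definable subring of $F$. Its fraction field is definable. It is also finitely generated, being a subfield of $F$. ∎

The next argument adapts the projection trick of Edgar and Miller [EM], with counting by height in place of Hausdorff dimension.

**Lemma 6.2.** *Let $F\subseteq\mathbb C$ be a number field, and let $G\le\mathrm{GL}_n(F)$ contain a non-abelian free group. Then $F$, and hence $\mathbb Z$, is definable in $(\bar{\mathbb R},G)$.*

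*Proof.* Let $A\subseteq F$ be the definable set of entries of elements of $G$. Let $g_1,g_2\in G$ freely generate a free group. Let $A_\ell$ be the set of entries of the $2^\ell$ positive words of length $\ell$ in $g_1,g_2$. Then $A_\ell$ has at least $2^{\ell/n^2}$ elements.

There are an integer $q\ge1$ and a constant $C>1$ such that $q^\ell A_\ell$ consists of algebraic integers whose conjugates all have modulus at most $C^\ell$. For $x\in F^k$, define
$$\Phi_x:A^k\to F,\qquad\Phi_x(a)=\sum_i x_ia_i.$$
On $A_\ell^k$ this map takes $O_x(C^{\ell[F:\mathbb Q]})$ values. So if $2^{k/n^2}>C^{[F:\mathbb Q]}$, then no $\Phi_x$ with $x\in F^k$ is injective.

Let $k$ be least such that no $\Phi_x$ with $x\in F^k$ is injective. Then $k\ge2$, and we can fix $x\in F^{k-1}$ with $\Phi_x$ injective. For any $y\in F$ there are distinct $(a,b),(a',b')\in A^{k-1}\times A$ with
$$\Phi_x(a)+yb=\Phi_x(a')+yb'.$$
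Injectivity of $\Phi_x$ forces $b\ne b'$. Hence
$$F=\left\{\frac{\Phi_x(a)-\Phi_x(a')}{b'-b}:\ a,a'\in A^{k-1},\ b,b'\in A,\ b\ne b'\right\},$$
which is definable. ∎

*Proof of Theorem B.* By the Tits alternative and Lemma 6.2, $G$ is virtually solvable under either hypothesis. By the Lie–Kolchin–Mal'tsev theorem, it has a triangularizable subgroup of finite index. The commutators of that subgroup are unipotent, hence trivial by Lemma 6.1. Its elements commute and are diagonalizable, so they are simultaneously diagonalizable. This proves (1).

After conjugation, the group $\Gamma$ of diagonal matrices in $G$ has finite index. So $(\bar{\mathbb R},G)$ and $(\bar{\mathbb R},\Gamma)$ are interdefinable, and $\Gamma$ is a finitely generated subgroup of $(\mathbb C^\times)^n$.

Let $M$ be the base given by Proposition 2.4. Each $\overline{\Gamma^n\cap B}$ with $B$ special is a definable closed group, so $(*)$ holds. If $\mathrm{SC}(K)$ holds, Theorem 4.1 shows that the open core is exactly $M$. This proves (2).

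Under the hypothesis of (3), $K$ is either $\mathbb Q$ or $\mathbb Q(i\alpha)$ with $\alpha$ exponentially transcendental. In both cases $\mathrm{SC}(K)$ is a theorem. ∎
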